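\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{teo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\re}{\mathbb{R}}
\newcommand{\er}{\mathbf{E}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\erva}{\mathbf{e}_\alpha}
\newcommand{\tail}{\overline{\Pi}}
\newcommand{\law}{\stackrel{\text{(d)}}{=}}

\title{On the multiplicative infinite divisibility of exponential functionals of L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alili, Jedidi and Rivero characterized the subordinators whose exponential functional $I$ has an infinitely divisible logarithm. We extend their theorem to every L\'evy process for which $I$ is finite, and then obtain conditions which can be read off the L\'evy measure $\Pi$. If the hazard rate $r$ of the positive jumps satisfies $r(x)\le r(y)+1/x$ for $y<x$, then $\log I$ is infinitely divisible whatever the drift, the Gaussian part and the negative jumps. The function $1/x$ is optimal at almost every point. If there is a Gaussian part and $\int_0^1x^{3/2}\Pi(dx)<\infty$, then $\log I$ is infinitely divisible for all large killing rates if and only if $\Pi(x,x+1]=O(1/x)$. The exponent $3/2$ is optimal as well.
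\end{abstract}

\section{Introduction and main results}

Let $\xi$ be a real valued L\'evy process, killed at rate $q\ge0$ and sent to $+\infty$ at its lifetime $\zeta$. We write $\er[e^{z\xi_t};t<\zeta]=e^{t\Psi(z)}$, where
\[
\Psi(z)=-q+\ell z+\frac{\sigma^2}{2}z^2+\int_{\re}\left(e^{zx}-1-zx{\bf 1}_{\{|x|\le1\}}\right)\Pi(dx),\quad z\in i\re .
\]
The exponential functional
\[
I:=\int_0^\infty e^{-\xi_s}\,ds
\]
is finite exactly when $q>0$ or $\xi$ drifts to $+\infty$, and we assume this throughout. We refer to \cite{BY05,MS} for surveys. Our aim is to decide when $\log I$ is infinitely divisible (i.d.\ for short).

For subordinators this question was studied by Urbanik \cite{Urbanik}, Berg \cite{Berg1}, and Hirsch and Yor \cite{HY}, whose criteria involve the Laplace exponent. Alili, Jedidi and Rivero \cite[Theorem 1]{AJR} showed that $\log I$ is i.d.\ if and only if the undershoot at an exponential level is. The law of this undershoot is explicit but, as they point out, its infinite divisibility may be hard to check. The general sufficient conditions known to us are that the Laplace exponent $\phi$ be special, as it is when the L\'evy tail is log-convex, or that $\lambda^{1-s}\phi(\lambda)^s$ be a Bernstein function for all $s\in(0,1)$; see \cite[Propositions 3.3 and 3.4]{HY} and \cite[Example 1]{AJR}.

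In Theorem \ref{main} we remove the assumption that $\xi$ is monotone. In Theorems \ref{hazard}, \ref{gamma} and \ref{killing} we give explicit conditions on $\Pi$, each with its optimal constant or exponent.

We need some notation. The L\'evy tail and the harmonic potential measure (h.p.m.) of $\xi$ are
\[
\tail(x):=q+\Pi(x,\infty),\quad x>0,\qquad H(dx):=\int_0^\infty\frac{dt}{t}\,\pr(\xi_t\in dx),\quad x\in\re\setminus\{0\}.
\]
The Wiener--Hopf factorization reads $\Psi(z)=-\phi_+(-z)\phi_-(z)$, where $\phi_+$ and $\phi_-$ are the Laplace exponents of the ascending and descending ladder height subordinators. We normalize it by $\phi_-(0)=1$. Then $\phi_+$ has killing term $q$. We denote its drift by $a$ and its L\'evy measure by $\Pi_+$, and put $\tail_+(x):=q+\Pi_+(x,\infty)$. Finally, let
\[
Y:=-\inf_{s<\zeta}\xi_s,\qquad \overline\xi_s:=\sup_{u\le s}\xi_u,\qquad G_t:=\sup\{\overline\xi_s:\ s\ge0,\ \overline\xi_s\le t\},
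\]
and let $\erva$ be an exponential variable with parameter $\alpha>0$, independent of $\xi$. We call $t-G_t$ the undershoot at level $t$. If $\xi$ is a subordinator, then $Y=0$ and $\phi_+$ is the Laplace exponent of $\xi$.

\begin{lemma}\label{undershoot}
The following assertions hold.
\begin{itemize}
\item[1)] $\Pi_+(B)=\er[\Pi(B+Y)]$ for Borel sets $B\subset(0,\infty)$. Hence $\tail_+(x)=\er[\tail(x+Y)]$.
\item[2)] The law of $\erva-G_{\erva}$ is
\[
\mu_\alpha(dx):=\frac{\alpha}{\phi_+(\alpha)}\left(a\delta_0(dx)+e^{-\alpha x}\,\er[\tail(x+Y)]{\bf 1}_{\{x>0\}}dx\right).
\]
\item[3)] $\er[G_t]=\int_{(0,t]}xH(dx)$ for every $t>0$.
\end{itemize}
\end{lemma}

The first assertion is Vigon's identity \cite{Vigon}; see the appendix of \cite{PS} for killed processes. The other two follow from \cite[Lemma 1]{AJR}.

\begin{teo}\label{main}
For every L\'evy process with finite exponential functional, the following are equivalent:
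\begin{itemize}
\item[(i)] $\erva-G_{\erva}$ is i.d.\ for some, or equivalently for every, $\alpha>0$;
\item[(ii)] $\mu_\alpha$ is i.d.\ for some, or equivalently for every, $\alpha>0$;
\item[(iii)] $\log I$ is i.d.;
\item[(iv)] $1/\lambda-\phi_+'(\lambda)/\phi_+(\lambda)$ is completely monotone (c.m.) on $(0,\infty)$;
\item[(v)] $xH(dx)\le dx$ on $(0,\infty)$;
\item[(vi)] the mean undershoot $t\mapsto\er[t-G_t]$ is non-decreasing.
\end{itemize}
In this case, the L\'evy measure of $-\log I$ is
\begin{equation}\label{levy}
\frac{1}{e^x-1}\left({\bf 1}_{\{x>0\}}\frac{dx}{x}-H(dx)\right),\quad x\in\re\setminus\{0\}.
\end{equation}
\end{teo}

For subordinators, the equivalence of (i)--(v) is the theorem of \cite{AJR}. The general case is a short deduction from it and from the factorization of $I$ found by Pardo, Patie and Savov \cite{PPS,PS}, in the form given by Arista and Rivero \cite{AR}. A first consequence strengthens \cite[Corollary 1]{AJR}, which concerns subordinators with bounded jumps.

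\begin{cor}\label{light}
If $q=0$, $\Pi(0,\infty)>0$ and
\[
\limsup_{x\to\infty}\frac{-\log\tail(x)}{x\log x}=\infty,
\]
then $\log I$ is not i.d. Every finite positive value of this upper limit is attained by an immortal subordinator for which $\log I$ is i.d.
\end{cor}

The conditions of Theorem \ref{main} involve $H$ or the Wiener--Hopf factors, which are rarely explicit. The next results involve neither. We call a tail $\tail$ \emph{universal} if $\log I$ is i.d.\ for every L\'evy process with this tail and with finite $I$, whatever its linear term, Gaussian part and negative jumps. A Borel function $r:(0,\infty)\to[0,\infty)$ is a \emph{hazard rate} of $\tail$ if $\Pi(dx)=r(x)\tail(x)\,dx$ on $(0,\infty)$.

\begin{teo}\label{hazard}
The following assertions hold.
\begin{itemize}
\item[(1)] If $\tail$ has a hazard rate such that
\begin{equation}\label{R}
r(x)\le r(y)+\frac1x,\quad 0<y<x,
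\end{equation}
then $\tail$ is universal.
\item[(2)] Let $\omega\ge0$ be a Borel function with $\omega(x)>1/x$ on a set of positive Lebesgue measure. There is an immortal compound Poisson subordinator such that $r(x)\le r(y)+\omega(x)$ for $0<y<x$ and $\log I$ is not i.d.
\end{itemize}
\end{teo}

Without the term $1/x$, condition (\ref{R}) is the log-convexity of $\tail$. With it, the condition also holds whenever $x\tail(x)$ is non-decreasing, since we may then take $0\le r(x)\le1/x$. It covers subordinators which satisfy neither of the two sufficient conditions recalled above, see Example \ref{pareto}. The proof has two parts. We extend Steutel's theorem on log-convex densities \cite[Theorem III.10.2]{SvH} to condition (\ref{R}), and we show that (\ref{R}) passes from $\xi$ to its ladder height process.

If the property is to survive the removal of small jumps, we get an explicit characterization.

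\begin{cor}\label{truncation}
Assume that $\tail>0$ on $(0,\infty)$. Let $I^{(\varepsilon)}$ be the exponential functional of the driftless subordinator with killing rate $q$ and L\'evy measure ${\bf 1}_{\{x>\varepsilon\}}\Pi(dx)$. Then $\log I^{(\varepsilon)}$ is i.d.\ for every $\varepsilon>0$ if and only if $x\tail(x)$ is non-decreasing.
\end{cor}

A second family of universal tails comes from Kristiansen's theorem on gamma mixtures \cite{Kristiansen}.

\begin{teo}\label{gamma}
The following assertions hold.
\begin{itemize}
\item[(1)] If $\tail(x)/x$ is c.m., then $\tail$ is universal. This is so when $\Pi$ has a density $x^{\beta-1}g(x)$ on $(0,\infty)$, with $g$ c.m.\ and $\beta\le2$.
\item[(2)] Let $\Pi\ne0$ be the L\'evy measure of an immortal subordinator, and let $\theta$ be the supremum of the $u\in\re$ for which $\int_0^\infty e^{ux}\tail(x)dx<\infty$. If $\log I$ is i.d.\ for all sufficiently large drifts, then $\theta<\infty$ and
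\[
\int_0^\infty e^{ux}\tail(x)\,dx=O\left((\theta-u)^{-2}\right),\quad u\uparrow\theta .
\]
In particular, the last claim in (1) fails for every $\beta>2$.
\end{itemize}
\end{teo}

We now fix $\ell$, $\sigma$ and $\Pi$ arbitrarily and let the killing rate vary. The measure $H$ decreases with $q$, and it is right-continuous in $q$ by monotone convergence. By (v), there is thus a critical rate $q_c\in[0,\infty]$ such that, for $q>0$, the variable $\log I$ is i.d.\ if and only if $q\ge q_c$.

\begin{teo}\label{killing}
The following assertions hold.
\begin{itemize}
\item[(1)] If $\Pi$ has a density $\pi$ on $(0,\infty)$, then $q_c\le\operatorname{ess\,sup}_{x>0}\left(x\pi(x)-\Pi(x,\infty)\right)^+$. For a compound Poisson process, $q_c<\infty$ if and only if $x\Pi(dx)$ has a bounded density on $(0,\infty)$.
\item[(2)] If $\sigma>0$ and $\int_{(0,1)}x^{3/2}\Pi(dx)<\infty$, then
\[
q_c<\infty\quad\Longleftrightarrow\quad\Pi(x,x+1]=O(1/x)\ \text{ as }x\to\infty .
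\]
\item[(3)] There is a L\'evy process with $\sigma>0$ and with all its jumps in $(0,1)$, such that $\int x^p\,\Pi(dx)<\infty$ for every $p>3/2$ and $q_c=\infty$.
\end{itemize}
\end{teo}

\begin{remark}
Corollary 2 of \cite{AJR} states that $\log I$ is never i.d.\ for a subordinator with positive drift which is not a pure drift. Theorems \ref{hazard} and \ref{gamma} contradict this, as does \cite[Corollary 3.1]{HY}. A direct counterexample is $\phi(\lambda)=\lambda+\lambda/(1+\lambda)$, for which $1/\lambda-\phi'/\phi=1/(\lambda+1)-1/(\lambda+2)$ is c.m. The argument in \cite{AJR} bounds the density of $xH(dx)$ from below only by the probability of hitting $x$, and not by $1$. The results of \cite{AJR} that we use do not depend on that corollary.
\end{remark}

\begin{remark}
We do not characterize the universal tails, nor do we reduce (ii) to a pointwise inequality for an arbitrary process. Example \ref{gammaex} shows that no condition on $q$ and $\Pi$ alone can be equivalent to (iii), even for subordinators. Moreover, any positive $C^1$ probability density $p$ on $(0,\infty)$ with $p'/p$ bounded above has the form $e^{ux}\tail(x)$ for a driftless subordinator, and $\log I$ is then i.d.\ if and only if $p$ is. So a general explicit criterion would have to decide the infinite divisibility of all such densities.
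\end{remark}

In Section \ref{proofs} we recall the facts that we need and prove Lemma \ref{undershoot}, Theorems \ref{main}--\ref{gamma} and the two corollaries. Section \ref{further} contains estimates for the h.p.m.\ at large killing rates, which give Theorem \ref{killing}. Examples are collected in Section \ref{examples}.

\section{Preliminaries and proofs}\label{proofs}

\subsection{Preliminaries}\label{prelim}

We use the following facts from fluctuation theory, see \cite[Chapter VI]{Bertoin} and \cite{MS}. The range of the ascending ladder height process and that of $\overline\xi$ have the same closure in $[0,\infty)$. The law of $Y$ is the potential measure of $\phi_-$, so that $\er[e^{-\lambda Y}]=1/\phi_-(\lambda)$. Fristedt's formula gives
\[
\log\frac{\phi_\pm(\lambda)}{\phi_\pm(1)}=\int_{(0,\infty)}(e^{-x}-e^{-\lambda x})H_\pm(dx),
\]
where $H_\pm(B):=H(\pm B)$ for $B\subset(0,\infty)$. Thus $H_\pm$ is the h.p.m.\ of $\phi_\pm$, the variable $Y$ is i.d.\ with L\'evy measure $H_-$, and
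\begin{equation}\label{kappa}
\frac{\phi_+'(\lambda)}{\phi_+(\lambda)}=\int_{(0,\infty)}e^{-\lambda x}xH(dx),\quad\lambda>0 .
\end{equation}

Let $I_\pm$ be the exponential functionals of the two ladder height processes. Let $R_\pm$ be their remainder variables, so that $I_\pm R_\pm\law\mathbf{e}_1$ with independent factors \cite{BY01}. Berg \cite[Theorem 2.2]{Berg2} proved that $-\log R_\pm$ is i.d., and its L\'evy measure is $H_\pm(dx)/(e^x-1)$ by \cite[Theorem 3]{AJR}. That of $-\log\mathbf{e}_1$ is $dx/(x(e^x-1))$, $x>0$. The three-term factorization of \cite{AR} states that
\begin{equation}\label{three}
I\law e^{Y}I_+/R_-,
\end{equation}
again with independent factors.

If $\xi$ is a possibly killed compound Poisson process, then keeping only the paths with one jump gives $\pr(\xi_t\in dx)\ge te^{-(q+\Pi(\re))t}\Pi(dx)$. Hence, in this case,
\begin{equation}\label{onejump}
H(dx)\ge\frac{\Pi(dx)}{q+\Pi(\re)} .
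\end{equation}

Finally, we need three results on laws on $[0,\infty)$.
\begin{itemize}
\item[(A)] The Laplace transform of an i.d.\ law has no zero in its half-plane of absolute convergence \cite[Theorem 25.17]{Sato}.
\item[(B)] If $\mu$ is i.d.\ and not a point mass, then $\mu(x,\infty)\ge e^{-cx\log x}$ for some $c<\infty$ and all large $x$ \cite[Theorem 26.1]{Sato}.
\item[(C)] Every scale mixture of gamma laws with shape parameter $2$ is i.d.\ \cite{Kristiansen}. By taking weak limits, the mixture may include an atom at $0$.
\end{itemize}

\subsection{Proof of Lemma \ref{undershoot}, Theorem \ref{main} and Corollary \ref{light}}

\begin{proof}[Proof of Lemma \ref{undershoot}]
1) We recall the argument in order to check the normalization. Let $w(x)=\int e^{iux}\widehat w(u)du$ be smooth with compact support in $(0,\infty)$. For $y\ge0$, the function $w$ vanishes near $-y$, so
\[
\int\Psi(iu)e^{-iuy}\widehat w(u)\,du=\int w(x-y)\Pi(dx).
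\]
Put $y=Y$ and take expectations. The left hand side becomes $-\int\phi_+(-iu)\widehat w(u)du=\int w\,d\Pi_+$.

2) The two closed ranges coincide, so $G_t$ is the last position of the ladder height process below $t$, except for countably many $t$. By \cite[Lemma 1]{AJR}, the undershoot of that subordinator at $\erva$ has law $\frac{\alpha}{\phi_+(\alpha)}(a\delta_0(dx)+e^{-\alpha x}\tail_+(x)dx)$. By 1), this is $\mu_\alpha$.

3) The same lemma gives $\er[G_{\erva}]=\phi_+'(\alpha)/\phi_+(\alpha)$. By (\ref{kappa}), the two sides of 3) have the same Laplace transform in $t$. The range of $\overline\xi$ is closed under decreasing limits, so $G$ is right-continuous. Both sides are therefore right-continuous, and they agree everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \cite[Theorem 1]{AJR}, applied to $\phi_+$, and by Lemma \ref{undershoot}, each of (i), (ii), (iv) and (v) is equivalent to the infinite divisibility of $\log I_+$. Assertion 3) of the lemma shows that (v) and (vi) are equivalent.

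Let $Z=\log R_--Y$, with independent terms. This variable is i.d. Its L\'evy measure is carried by $(-\infty,0)$, where it equals
\[
\frac{H(dx)}{e^{|x|}-1}+H(dx)=\frac{H(dx)}{1-e^{x}} .
\]
By (\ref{three}), $-\log I\law Z-\log I_+$, so (v) implies (iii). Conversely, suppose that $-\log I$ is i.d.\ with L\'evy measure $N$. Adding an independent copy of $-\log R_+$ gives
\[
-\log I-\log R_+\law Z-\log\mathbf{e}_1 .
\]
All four terms are i.d., so the uniqueness of the L\'evy measure yields
\[
N(dx)+{\bf 1}_{\{x>0\}}\frac{H(dx)}{e^x-1}={\bf 1}_{\{x<0\}}\frac{H(dx)}{1-e^x}+{\bf 1}_{\{x>0\}}\frac{dx}{x(e^x-1)} .
\]
This proves (\ref{levy}), and (v) follows from $N\ge0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{light}]
A potential measure charges every neighbourhood of $0$, so $\pr(Y<\varepsilon)>0$ for all $\varepsilon>0$. Hence $\mu_1$ is not a point mass. Since $\mu_1(x,\infty)\le\tail(x)/\phi_+(1)$, fact (B) shows that $\mu_1$ is not i.d.

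For the last claim, recall that the Dickman function $\varrho$ is non-increasing, is a multiple of an i.d.\ density, and satisfies $-\log\varrho(x)\sim x\log x$. Exponential tilting preserves infinite divisibility. So the driftless subordinator with $\tail(x)=\varrho(cx)$ satisfies (ii), and its upper limit is $c$.
\end{proof}

\subsection{Proof of Theorem \ref{hazard} and Corollary \ref{truncation}}

Denote by $\mathcal R$ the set of functions $f:(0,\infty)\to(0,\infty)$ of the form $f(x)=f(1)\exp(-\int_1^xr(z)dz)$, where $r\ge0$ is Borel and satisfies (\ref{R}). Such an $r$ is bounded on $[y,\infty)$ for each $y>0$.

The next lemma is the announced extension of Steutel's theorem. Its proof adapts the induction used by Warde and Katti \cite{WK} for log-convex sequences. Generalizations of their condition for lattice laws were considered by Danial \cite{Danial}.

\begin{lemma}\label{steutel}
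Let $f\in\mathcal R$ be integrable near $0$. For all $a\ge0$ and $\alpha>0$, the measure $a\delta_0(dx)+e^{-\alpha x}f(x)dx$ is a multiple of an i.d.\ law.
\end{lemma}

\begin{proof}
Fix $\eta>0$. Put $p_n=f(n\eta)$ for $n\ge1$, $p_0=a/\eta+p_1^2/p_2$, and $\theta_n=p_{n+1}/p_n$ for $n\ge0$. For $1\le j<n$, condition (\ref{R}) gives
\[
\log\frac{\theta_j}{\theta_n}=\int_{n\eta}^{(n+1)\eta}\bigl(r(x)-r(x-(n-j)\eta)\bigr)dx\le\log\frac{n+1}{n}.
\]
Since also $\theta_0\le\theta_1$, we have
\begin{equation}\label{ratio}
\theta_j\le\frac{n+1}{n}\,\theta_n,\quad0\le j<n .
\end{equation}
Define $c_0,c_1,\dots$ recursively by $(n+1)p_{n+1}=\sum_{j=0}^nc_jp_{n-j}$. Then $c_0>0$. If $c_0,\dots,c_{n-1}\ge0$, then (\ref{ratio}) gives
\[
\sum_{j=0}^{n-1}c_jp_{n-j}\le\frac{n+1}{n}\,\theta_n\sum_{j=0}^{n-1}c_jp_{n-1-j}=(n+1)\theta_np_n=(n+1)p_{n+1},
\]
so $c_n\ge0$. Thus $0\le c_n\le(n+1)p_{n+1}/p_0$ for all $n$, and the recursion integrates to
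\[
\sum_{n\ge0}p_nz^n=p_0\exp\sum_{n\ge0}\frac{c_n}{n+1}z^{n+1},\quad0\le z<1 .
\]
Therefore $\eta\sum_{n\ge0}p_ne^{-\alpha n\eta}\delta_{n\eta}$ is a multiple of a compound Poisson law.

As $f$ is non-increasing and integrable near $0$, we have $\eta f(\eta)\to0$ as $\eta\to0$. Hence $\eta f(\eta)\le2\eta f(2\eta)$ for infinitely many $\eta$ of the form $2^{-k}$. Along these, $a\le\eta p_0\le a+2\eta f(\eta)\to a$. By monotonicity, the Riemann sums $\eta\sum_{n\ge1}p_ne^{-(\alpha+\lambda)n\eta}$ converge to $\int_0^\infty e^{-(\alpha+\lambda)x}f(x)dx$ for each $\lambda\ge0$. The result follows, because weak limits of i.d.\ laws are i.d.
\end{proof}

\begin{lemma}\label{shift}
If $f\in\mathcal R$ and $Y$ is a finite nonnegative random variable, then $F(x):=\er[f(x+Y)]$ belongs to $\mathcal R$.
\end{lemma}

\begin{proof}
By Fubini's theorem, $F(x)=F(1)\exp(-\int_1^x\widetilde r(z)dz)$, where
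\[
\widetilde r(z)=\er[r(z+Y)f(z+Y)]/F(z).
\]
The function $m(z)=\inf_{0<s\le z}r(s)$ is non-increasing, and $m(z)\le r(z)\le m(z)+1/z$. Fix $0<y<x$ and put
\[
d=x-y,\qquad u=\frac{\er[m(y+Y)f(y+Y)]}{F(y)},\qquad\varepsilon(b)=\frac1x-\frac1{x+b}=\frac{b}{x(x+b)} .
\]
Then $u\le\widetilde r(y)$ and $r(x+b)-1/x\le m(x+b)-\varepsilon(b)$ for $b\ge0$. To prove that $\widetilde r(x)\le\widetilde r(y)+1/x$, it is therefore enough to show that
\begin{equation}\label{goal}
\er\bigl[\bigl(m(x+Y)-u-\varepsilon(Y)\bigr)f(x+Y)\bigr]\le0 .
\end{equation}
This is clear if $m(x)\le u$, so assume that $m(x)>u$. Let
\[
L(b)=e^{ud}\,\frac{f(x+b)}{f(y+b)}=\exp\left\{\int_{y+b}^{x+b}(u-r(z))\,dz\right\}.
\]
We claim that
\begin{equation}\label{pointwise}
\bigl(m(x+b)-u-\varepsilon(b)\bigr)L(b)\le m(y+b)-u,\quad b\ge0 .
\end{equation}
This gives (\ref{goal}): multiply by $f(y+b)$, put $b=Y$ and take expectations, and note that the right hand side vanishes by the choice of $u$.

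Suppose first that $m(y+b)\ge u$. If $m(x+b)\le u$, the left hand side of (\ref{pointwise}) is nonpositive. Otherwise $r>u$ on $(0,x+b]$, so $L(b)\le1$ and the left hand side is at most $m(x+b)-u\le m(y+b)-u$.

Suppose now that $\delta:=u-m(y+b)>0$. The left hand side of (\ref{pointwise}) is at most $-(\delta+\varepsilon(b))L(b)$, so it suffices to show that $(\delta+\varepsilon(b))L(b)\ge\delta$. Since $m(x)>u$, we have $y+b>x$. Thus $b>d$ and $x+b<2(y+b)$, whence
\[
\varepsilon(b)\ge\frac{d}{2(y+b)^2}.
\]
By the inequality between arithmetic and geometric means,
\[
(\delta+\varepsilon(b))e^{d\delta}\ge\delta+d\delta^2+\varepsilon(b)\ge\delta\left(1+2\sqrt{d\,\varepsilon(b)}\right)\ge\delta\left(1+\frac{d}{y+b}\right)=\delta\,\frac{x+b}{y+b}.
\]
On the other hand, $u-r(z)\ge\delta-1/z$ for $z\ge y+b$, so $L(b)\ge e^{d\delta}(y+b)/(x+b)$. These two bounds prove (\ref{pointwise}).
\end{proof}

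\begin{proof}[Proof of Theorem \ref{hazard}]
(1) Since $r$ is locally bounded, $\tail(x)=\tail(1)\exp(-\int_1^xr(z)dz)$. If $\tail\equiv0$, then $\mu_\alpha=\delta_0$. Otherwise $\tail\in\mathcal R$, and $\tail_+\in\mathcal R$ by Lemmas \ref{undershoot} and \ref{shift}. Being the tail of a subordinator, $\tail_+$ is integrable near $0$. So $\mu_\alpha$ is i.d.\ by Lemma \ref{steutel}. In both cases Theorem \ref{main} applies.

(2) Choose $c>1$ and a compact set $B\subset(0,\infty)$ of positive measure on which $\omega(x)\ge c/x$. For $u>0$, put
\[
r(x)=u+\frac cx{\bf 1}_B(x),\qquad\tail(x)=\exp\left\{-\int_0^xr(z)dz\right\}.
\]
Then $r(x)\le r(y)+\omega(x)$, $q=0$, and $\Pi$ is a probability measure. By decreasing $u$ and the measure of $B$, we can ensure that $\tail>1/c$ on $B$. Then $xr(x)\tail(x)>1$ on $B$, and (\ref{onejump}) shows that (v) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{truncation}]
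The truncated subordinator has tail $\tail(x\vee\varepsilon)$. If $x\tail(x)$ is non-decreasing, then so is $x\tail(x\vee\varepsilon)$, that is
\[
0\le\log\tail(y\vee\varepsilon)-\log\tail(x\vee\varepsilon)\le\log(x/y),\quad0<y<x .
\]
So this tail has a hazard rate with $0\le r(x)\le1/x$, and Theorem \ref{hazard} applies.

Conversely, (v) and (\ref{onejump}) give $x\Pi(dx)\le\tail(\varepsilon)dx$ on $(\varepsilon,\infty)$ for each $\varepsilon>0$. Hence $\Pi$ has a density $\pi$ on $(0,\infty)$, and $\tail$ is continuous. Letting $\varepsilon\uparrow x$ along the rationals, we get $x\pi(x)\le\tail(x)$ for almost every $x$. Thus $x\tail(x)$ is non-decreasing.
\end{proof}

\subsection{Proof of Theorem \ref{gamma}}

(1) For each $b\ge0$, the function
\[
x\mapsto\frac{\tail(x+b)}{x}=\left(1+\frac bx\right)\frac{\tail(x+b)}{x+b}
\]
is c.m. By Lemma \ref{undershoot}, so is $\tail_+(x)/x$. Hence $e^{-\alpha x}\tail_+(x)=\int xe^{-tx}M(dt)$ for a measure $M$ on $[\alpha,\infty)$, and $\mu_\alpha$ is i.d.\ by (C).

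If $g$ is c.m.\ and $\beta\le2$, then $x^{\beta-2}g(x)=\int e^{-tx}M'(dt)$ for a measure $M'$, which has no atom at $0$ because $\Pi(1,\infty)<\infty$. Therefore
\[
\frac{\tail(x)}{x}=\frac qx+\int_{(0,\infty)}\left(\frac1t+\frac1{t^2x}\right)e^{-tx}M'(dt)
\]
is c.m.

(2) The function $F(\lambda)=\int_0^\infty e^{-\lambda x}\tail(x)dx$ is analytic on $D=\{\operatorname{Re}\lambda>-\theta\}$ and is not constant. The Laplace transform of $\mu_1$ is proportional to $a+F(1+\lambda)$. If $\log I$ is i.d.\ for every drift $a\ge a_0$, then (A) shows that $a_0+F$ maps $D$ into $\mathbb C\setminus(-\infty,0]$. So $h=\operatorname{Re}\sqrt{a_0+F}$ is a positive, non-constant harmonic function on $D$. By Liouville's theorem, $\theta<\infty$. Harnack's inequality in a half-plane gives $h(s-\theta)\le h(1-\theta)/s$ for $0<s<1$. Squaring, we obtain the stated bound.

For $\Pi(dx)=x^{\beta-1}e^{-x}dx/\Gamma(\beta)$ we have $\theta=1$ and $F(-u)=((1-u)^{-\beta}-1)/u$. This violates the bound when $\beta>2$.\qed

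\section{Further properties of harmonic potentials: large killing rates}\label{further}

We prove the three assertions of Theorem \ref{killing} in turn. The ladder quantities and $Y$ now depend on $q$, although our notation does not show it. We write $\mathcal Lf$ for the Laplace transform of a function $f$ on $(0,\infty)$.

\begin{proof}[Proof of Theorem \ref{killing}(1)]
If $q>0$ and $q\ge x\pi(x)-\Pi(x,\infty)$ almost everywhere, then $\tail$ has a hazard rate with $0\le r(x)\le1/x$, and Theorem \ref{hazard} applies. This gives the bound on $q_c$, and hence the sufficiency in the compound Poisson case. The necessity follows from (v) and (\ref{onejump}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{killing}(2)]
Suppose that (v) holds for some $q>0$. Let $\xi'$ be the unkilled process with its jumps larger than $1$ removed. Keeping only the paths with one such jump, we get, for $x\ge2$,
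\[
\frac{3}{x-1}\ge H(x-1,x+2]\ge\Pi(x,x+1]\int_0^\infty e^{-(q+\Pi(1,\infty))t}\,\pr(|\xi'_t|\le1)\,dt .
\]
The integral is positive, so the condition is necessary.

Conversely, assume that $\Pi(x,x+1]\le C/x$ for $x\ge1$. We show that (v) holds for large $q$. Recall that a possibly killed subordinator with drift $a>0$ has a potential density $v$, and that $av(x)$ is the probability of hitting $x$; see \cite[Section III.2]{Bertoin}.

\emph{Step 1: the ladder characteristics.} Let $S=\sup_{s<\zeta}\xi_s$. Its law is $qV$, where $V$ is the potential measure of $\phi_+$. As $q\to\infty$, both $S$ and $Y$ tend to $0$ in probability. If $a_-$ is the drift of $\phi_-$, then for each $\lambda>0$,
\[
a_-\lambda\le\phi_-(\lambda)=\frac{1}{\er[e^{-\lambda Y}]}\to1,\qquad\frac{a\lambda}{q}\le\frac{\phi_+(\lambda)}{q}=\frac{1}{\er[e^{-\lambda S}]}\to1 .
\]
Hence $a_-\to0$ and $a/q\to0$. Letting $z\to i\infty$ in the Wiener--Hopf factorization gives $aa_-=\sigma^2/2$. Thus $a\to\infty$ and $b:=q/a\to\infty$.

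The density of $Y$ is at most $1/a_-=2a/\sigma^2$. By Lemma \ref{undershoot}, for any $\delta>0$,
\[
\gamma(x):=\frac{\Pi_+(x,\infty)}{a}=\frac1a\int_{(x,\infty)}\pr(Y<z-x)\Pi(dz)\le\frac{2}{\sigma^2}\int_{(0,\delta]}(z-x)^+\Pi(dz)+\frac{\Pi(\delta,\infty)}{a}.
\]
Minkowski's inequality yields
\[
\varepsilon:=\|\gamma\|_{L^2(0,1)}\le\frac{2}{\sigma^2}\int_{(0,\delta]}z^{3/2}\Pi(dz)+\frac{\Pi(\delta,\infty)}{a}.
\]
As $\delta$ is arbitrary, $\varepsilon\to0$ when $q\to\infty$.

\emph{Step 2: the interval $(0,1)$.} Put $e_b(x)=be^{-bx}$ and $w=\gamma-e_b*\gamma$. Then
\[
\frac{\phi_+(\lambda)}{a\lambda}=1+\frac b\lambda+\mathcal L\gamma(\lambda)=\left(1+\frac b\lambda\right)\bigl(1+\mathcal Lw(\lambda)\bigr).
\]
For large $\lambda$ we have $\mathcal L|w|(\lambda)<1$, and the logarithm of this expression is $\mathcal L\nu(\lambda)$, where
\[
\nu(x)=\frac{1-e^{-bx}}{x}+\sum_{n\ge1}\frac{(-1)^{n+1}}{n}w^{*n}(x).
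\]
Differentiating in $\lambda$ and using (\ref{kappa}), we find that $dx-xH(dx)=x\nu(x)dx$ on $(0,\infty)$.

On $(0,1)$ we have $\|w\|_{L^1}\le\|w\|_{L^2}\le2\varepsilon$. By the Cauchy--Schwarz inequality and induction, $|w^{*n}|\le(2\varepsilon)^n$ there for $n\ge2$. Next, $e_b*\gamma\le b\varepsilon$ on $(0,1)$. Splitting this convolution at $x/2$ and using that $\gamma$ is non-increasing, we also get
\[
e_b*\gamma(x)\le be^{-bx/2}\varepsilon+\gamma(x/2)\le3\varepsilon/x .
\]
Finally, $(1-e^{-bx})/x\ge\frac12\min(b,1/x)$. Altogether,
\[
\nu(x)\ge\left(\tfrac12-3\varepsilon\right)\min(b,1/x)-\sum_{n\ge2}(2\varepsilon)^n,\quad0<x<1 .
\]
This is positive once $b\ge1$ and $\varepsilon\le1/10$.

\emph{Step 3: the half-line $[1,\infty)$.} Let $v$ be the density of $V$. By (\ref{kappa}), the measure $xH(dx)$ has, on $(0,\infty)$, the density
\begin{equation}\label{rho}
\rho(x)=av(x)+\int_{(0,x]}v(x-y)\,y\,\Pi_+(dy).
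\end{equation}
Let $x\ge1$. The first term is at most $\pr(S\ge1)$. Since $v\le1/a$, the integral over $y\le1$ is at most $\int_0^1\gamma(y)dy\le\varepsilon$.

For the rest of the integral, Lemma \ref{undershoot} gives $\Pi_+(s,s+1]\le C/s$ for $s\ge1$. So the measure ${\bf 1}_{\{y>1\}}y\Pi_+(dy)$ gives mass at most $2C$ to every interval $(s,s+1]$, $s\in\re$. The strong Markov property at the hitting time of $z$ gives $V[z,z+1]\ge av(z)V[0,1]$, whence
\[
\sum_{n\ge0}\ \sup_{n\le z<n+1}v(z)\le\sum_{n\ge0}\frac{V[n,n+2)}{aV[0,1]}\le\frac{2}{a\,\pr(S\le1)} .
\]
Inserting these bounds in (\ref{rho}), we obtain
\[
\sup_{x\ge1}\rho(x)\le\pr(S\ge1)+\varepsilon+\frac{4C}{a\,\pr(S\le1)}\longrightarrow0,\quad q\to\infty .
\]
Together with Step 2, this proves (v) for large $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{killing}(3)]
We take $\sigma=1$, $\ell=0$ and $\Pi=\sum_{n\ge1}m_n\delta_{s_n}$, with the atoms chosen recursively. Put $K_n=n(1+\sum_{j<n}m_j)$. Choose $s_n\in(0,1)$ so small that $K_ns_n^{1/n}\le2^{-n}$ and that $t_n:=K_ns_n^{1/2}$ satisfies $t_n\le t_{n-1}/2$ when $n\ge2$. Set $m_n=K_ns_n^{-3/2}$. Then $(s_n)$ decreases, $t_n=m_ns_n^2$, and $\sum m_ns_n^p<\infty$ for every $p>3/2$.

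Fix $q>0$ and let $f=\tail_+/a$. As $\xi$ has no negative jumps, $Y$ is exponential. By Lemma \ref{undershoot}, there are constants $c,C>0$, depending on $q$, such that
\begin{equation}\label{compare}
c\sum_jm_j(s_j-x)^+\le f(x)\le C\Bigl(1+\sum_jm_j(s_j-x)^+\Bigr).
\end{equation}
Suppose that (v) holds, and let $k\ge0$ be the density of $dx-xH(dx)$. Since $1+\mathcal Lf(\lambda)=\phi_+(\lambda)/(a\lambda)$, formula (\ref{kappa}) gives
\begin{equation}\label{volterra}
xf(x)=k(x)+k*f(x)\quad\text{a.e.}
\end{equation}
By (\ref{compare}),
\[
M_n:=\int_0^{s_n}f(x)dx\le C\Bigl(K_ns_n+\sum_{j\ge n}t_j\Bigr)\le3Ct_n .
\]
As $f$ is non-increasing, $k(x)\le xf(x)\le M_n$ a.e.\ on $(0,s_n)$, so $k*f\le M_n^2$ there. Also $f\ge cm_ns_n/4$ on $(0,3s_n/4]$. Since $t_n\to0$, identity (\ref{volterra}) shows that for large $n$,
\[
k\ge ct_n/8-M_n^2\ge ct_n/16\quad\text{a.e.\ on }[s_n/2,3s_n/4].
\]
Using (\ref{volterra}) again, for almost every $x\in[s_n,5s_n/4]$ we get
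\[
xf(x)\ge\int_{s_n/2}^{3s_n/4}k(y)f(x-y)\,dy\ge\frac{s_n}{4}\cdot\frac{ct_n}{16}\cdot\frac{cm_ns_n}{4}=\frac{c^2}{256}\,s_nK_n^2 .
\]
But on this interval (\ref{compare}) gives $xf(x)\le2Cs_nK_n$. Since $K_n\to\infty$, this is a contradiction. Hence $q_c=\infty$.
\end{proof}

\section{Examples}\label{examples}

\begin{example}\label{pareto}
Let $\xi$ be the compound Poisson subordinator with Pareto jumps, $\Pi(x,\infty)=\min(1,x^{-p})$, $p>0$, killed at rate $q\ge0$. Then
\[
\log I\text{ is i.d.}\quad\Longleftrightarrow\quad p\le1+q .
\]
Indeed, if $p\le1+q$, then $x\tail(x)$ is non-decreasing, so the tail is even universal. If $p>1+q$, then (\ref{onejump}) contradicts (v) just to the right of $1$.

None of these subordinators is special. The potential measure of a special subordinator has a non-increasing density on $(0,\infty)$, whereas here it charges $(1,\infty)$ but not $(0,1)$. For $p=1$ and $q=0$, the hypothesis of \cite[Proposition 3.4]{HY} fails too. If $\lambda^{1-s}\phi(\lambda)^s$ were a Bernstein function for all $s\in(0,1)$, then $e^x\mu_1^{*s}(dx)$ would have a non-increasing density on $(0,\infty)$. As $s\to0$, the measures $s^{-1}\mu_1^{*s}$ converge vaguely on $(0,\infty)$ to the L\'evy measure $e^{-x}(dx/x-H(dx))$ of $\mu_1$. So $dx/x-H(dx)$ would have a non-increasing density. On $(1,2)$, however, this density is $1/x-1/x^2$, which increases.
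\end{example}

\begin{example}\label{gammaex}
Let $q=0$ and $\Pi(dx)=x^{\beta-1}e^{-x}dx/\Gamma(\beta)$ on $(0,\infty)$, with $\beta>0$. By Theorem \ref{gamma}, the tail is universal if and only if $\beta\le2$. For the driftless subordinator, we claim that
\[
\log I\text{ is i.d.}\quad\Longleftrightarrow\quad\beta\le4 .
\]
So for $2<\beta\le4$ the answer depends on the drift.

Here $\phi(\lambda)=1-(1+\lambda)^{-\beta}$. If $\beta>4$, then $\phi(\lambda)/\lambda$ vanishes at $e^{2\pi i/\beta}-1$, whose real part exceeds $-1$. By (A), condition (ii) fails.

Now let $2<\beta<4$. As computed in \cite[Section 4]{AJR}, $xH(dx)=\beta(E_\beta(x^\beta)-1)e^{-x}dx$, where $E_\beta$ is the Mittag-Leffler function. The Laplace transform of $\beta E_\beta(x^\beta)$ is $\beta s^{\beta-1}/(s^\beta-1)$. Its poles in $\mathbb C\setminus(-\infty,0]$ are $1$ and $e^{\pm2\pi i/\beta}$, each with residue $1$. Inversion gives the classical formula
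\[
\beta E_\beta(x^\beta)=e^x+2\operatorname{Re}\exp\left(xe^{2\pi i/\beta}\right)-\frac{\beta\sin\pi\beta}{\pi}\int_0^\infty\frac{e^{-tx}t^{\beta-1}}{|t^\beta e^{i\pi\beta}-1|^2}\,dt .
\]
The last term, including its sign, equals $\beta-3$ at $x=0$ and tends monotonically to $0$. The middle term is at most $2$, because $\cos(2\pi/\beta)\le0$. Hence
\[
\beta\left(E_\beta(x^\beta)-1\right)\le e^x+2+(\beta-3)^+-\beta\le e^x,
\]
which is (v). The case $\beta=4$ follows by continuity.
\end{example}

\begin{example}
Let $\xi$ be a Brownian motion with drift, plus an independent compound Poisson process whose jumps are Gaussian (Merton's model) or all equal to $1$. Assume that its mean is positive. By Corollary \ref{light}, $\log I$ is not i.d.\ for $q=0$, so (v) fails for small $q>0$ by monotone convergence. On the other hand, Theorem \ref{killing}(2) applies. Hence $0<q_c<\infty$.
\end{example}

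\end{document}
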